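\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\den}[1]{[\![#1]\!]}

\title{Quotient theories and subtoposes:\\ a direct proof of the duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Caramello's theorem that the quotients of a
geometric theory, taken up to syntactic equivalence, correspond
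bijectively to the subtoposes of its classifying topos. Beyond the
standard construction of classifying toposes, the proof needs only two
elementary lemmas. It makes no use of the classification of subtoposes
by Grothendieck topologies, local operators or nuclei.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the duality theorem of Caramello
\cite[Theorem 3.6]{LT}, by which passing to a subtopos of the classifying
topos $\Set[\T]$ of a geometric theory $\T$ is the same thing as adding
axioms to $\T$.

The two proofs in \cite{LT}, and the later ones in \cite{CL} and
\cite{Wr}, begin by replacing subtoposes with Grothendieck topologies or
with internal nuclei. They then construct translations between these and
theories, and check that the translations are mutually inverse. We show
that this intermediate step can be left out, by working with the
definition of an inclusion as a geometric morphism whose direct image is
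full and faithful.

The argument rests on two observations. First, adding axioms gives the
syntactic category no new objects, and every new arrow is a fraction of
two old ones, namely the projections from its graph. So the direct image
of $\Set[\T']\to\Set[\T]$ is full and faithful for any quotient $\T'$.
Second, the equalizer of two arrows out of a representable sheaf is
defined by a formula. So the morphism classifying a conservative model
has a faithful inverse image. Together these show that a subtopos
classifies the theory of the model obtained by restricting the universal
model to it.

Section \ref{prelim} recalls the textbook material that we assume. The
whole proof is in section \ref{duality}, which ends with a comparison
with earlier work. In section \ref{applications} we read off from it the
Grothendieck topology associated to a quotient and the logical
description of the surjection-inclusion factorization.

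\section{Preliminary facts}\label{prelim}

Our terminology is that of \cite{El}. Formulae, sequents and theories are
geometric, over a fixed many-sorted signature $\Sigma$, and provability
means provability in geometric logic.

\subsection{Models}

We write $\den{\vec x.\phi}_M$ for the interpretation of a formula
$\phi(\vec x)$ in a $\Sigma$-structure $M$ in a Grothendieck topos.
Inverse image functors preserve these interpretations, and geometric
logic is sound for them \cite[D1.2, D1.3]{El}. A model $M$ of $\T$ is
\emph{conservative} if every sequent which holds in $M$ is provable in
$\T$. We write $\Th(M)$ for the theory whose axioms are all the sequents
holding in $M$. By definition, $M$ is a conservative model of $\Th(M)$.

Every formula is logically equivalent to a disjunction of regular
formulae \cite[D1.3]{El}. Hence there is only a set of formulae up to
logical equivalence and renaming of variables. For this reason $\Th(M)$
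can be axiomatized by a set of sequents, and the syntactic categories
below are essentially small.

\subsection{Classifying toposes}

The objects of the syntactic category $\C_\T$ of a theory $\T$ are the
formulae-in-context $\{\vec x.\phi\}$, up to renaming of variables. They
do not depend on $\T$. An arrow
$[\theta]:\{\vec x.\phi\}\to\{\vec z.\psi\}$ is the class, modulo
$\T$-provable equivalence, of a formula $\theta(\vec x,\vec z)$ such that
$\T$ proves
\[
\theta\vdash_{\vec x,\vec z}\phi\wedge\psi,\qquad
\phi\vdash_{\vec x}(\exists\vec z)\theta,\qquad
\theta\wedge\theta[\vec z\,'/\vec z]\vdash_{\vec x,\vec z,\vec z\,'}
\vec z=\vec z\,'.
\]
Arrows are composed as relations. The classifying topos is
$\Set[\T]=\Sh(\C_\T,J_\T)$, where $J_\T$ is the syntactic topology. This
topology is subcanonical, so we have a full and faithful Yoneda embedding
$y_\T:\C_\T\to\Set[\T]$, and the representable sheaves generate
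$\Set[\T]$. The standard construction \cite[D1.4, D3.1]{El} provides a
$\T$-model $U_\T$ in $\Set[\T]$ with the following properties.
\begin{itemize}
\item[(a)] For every Grothendieck topos $\F$, the functor
$f\mapsto f^*U_\T$ is an equivalence from the category of geometric
morphisms $\F\to\Set[\T]$ to the category of $\T$-models in $\F$. We say
that $f$ \emph{classifies} a model $M$ if $f^*U_\T\cong M$.
\item[(b)] The functor $y_\T$ is interpretation in $U_\T$. It sends
$\{\vec x.\phi\}$ to $\den{\vec x.\phi}_{U_\T}$, and $[\theta]$ to the
arrow whose graph is $\den{\vec x,\vec z.\theta}_{U_\T}$.
\item[(c)] The model $U_\T$ is conservative.
\end{itemize}

\subsection{Subtoposes}

A geometric morphism $i:\F\to\E$ is an \emph{inclusion} if $i_*$ is full
and faithful, that is, if the counit of $i^*\dashv i_*$ is invertible. A
\emph{subtopos} of $\E$ is a class of inclusions into $\E$ modulo
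equivalence over $\E$. One subtopos is contained in another if its
inclusion factors, up to isomorphism, through that of the other.

If $\E$ is a Grothendieck topos then so is any subtopos $\F$. Indeed,
$\F$ is reflective in $\E$, hence locally small and cocomplete, and $i^*$
carries a generating set to a generating set; so Giraud's theorem
\cite[C2.2.8]{El} applies.

\section{The duality theorem}\label{duality}

We start with the notions which occur in the statement, all taken from
\cite{LT}.

\begin{definition}
For theories $\T$ and $\T'$ over $\Sigma$, write $\T\leq\T'$ if $\T'$
proves each axiom of $\T$; we then call $\T'$ a \emph{quotient} of $\T$.
Two theories are \emph{syntactically equivalent} if they prove the same
sequents, that is, if each is a quotient of the other. A theory is
\emph{closed} if every sequent that it proves is one of its axioms.
\end{definition}

Each syntactic equivalence class contains exactly one closed theory. If
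$\T'$ is a quotient of $\T$ then $U_{\T'}$ is a $\T$-model, so it is
classified by a geometric morphism
\[
p_{\T'}:\Set[\T']\longrightarrow\Set[\T].
\]

\begin{lemma}\label{inclusion}
For every quotient $\T'$ of $\T$, the morphism $p=p_{\T'}$ is an
inclusion.
\end{lemma}

\begin{proof}
Let $q:\C_\T\to\C_{\T'}$ be the functor which is the identity on objects
and sends $[\theta]$ to $[\theta]$. Since $p^*U_\T\cong U_{\T'}$,
property (b) gives $p^*y_\T\cong y_{\T'}q$. Hence, naturally in
$c\in\C_\T$ and $X\in\Set[\T']$,
\[
(p_*X)(c)\cong\Hom(p^*y_\T c,X)\cong\Hom(y_{\T'}qc,X)\cong X(qc).
\]
Thus $p_*$ is restriction along $q$.

We claim that every arrow $h=[\theta]:\{\vec x.\phi\}\to\{\vec z.\psi\}$
of $\C_{\T'}$ has the form $q(s)\circ q(r)^{-1}$. Replacing $\theta$ by
the $\T'$-equivalent formula $\theta\wedge\phi\wedge\psi$, we may assume
that $\theta$ entails $\phi$ and $\psi$ without the use of any axioms.
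The two projections
\[
\{\vec x.\phi\}\xleftarrow{\ r\ }\{\vec x,\vec z.\theta\}
\xrightarrow{\ s\ }\{\vec z.\psi\}
\]
are then arrows of $\C_\T$. By (b), $y_{\T'}q$ sends them to the two
projections from the graph of $y_{\T'}h$. As $y_{\T'}$ is full and
faithful, it follows that $q(r)$ is invertible and $h\circ q(r)=q(s)$,
which proves the claim.

Since $q$ is the identity on objects, a morphism $p_*X\to p_*Y$ is a
family of maps $X(c)\to Y(c)$, one for each object $c$ of $\C_{\T'}$,
which is natural with respect to the arrows in the image of $q$. By the
claim, such a family is natural with respect to all arrows of $\C_{\T'}$.
So it is the same thing as a morphism $X\to Y$, and $p_*$ is full and
faithful.
\end{proof}

\begin{lemma}\label{faithful}
If $g:\F\to\Set[\T]$ classifies a conservative $\T$-model $M$, then $g^*$
is faithful.
\end{lemma}

\begin{proof}
Let $a,b:X\to Y$ satisfy $g^*a=g^*b$, and let $E\rightarrowtail X$ be
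their equalizer. Since the representables generate, it suffices to prove
$a=b$ when $X=y_\T\{\vec x.\phi\}$. For the same reason, $E$ is the union
of the images of a set of arrows from representables to $X$. By the
Yoneda lemma these arrows have the form $y_\T[\theta_k]$, for formulae
$\theta_k(\vec z_k,\vec x)$. So, by (b),
\[
E=\den{\vec x.\psi}_{U_\T},\qquad\text{where }\
\psi=\bigvee_k(\exists\vec z_k)\theta_k .
\]
Now $g^*$ preserves equalizers, so
$\den{\vec x.\psi}_M=\den{\vec x.\phi}_M$. The sequent
$\phi\vdash_{\vec x}\psi$ therefore holds in $M$. It is then provable in
$\T$, and so it holds in $U_\T$. This says that $E=X$, that is, $a=b$.
\end{proof}

We can now prove the theorem.

\begin{theorem}[Caramello]\label{main}
Let $\T$ be a geometric theory over a signature $\Sigma$. The map
\[
\T'\ \longmapsto\ \bigl(p_{\T'}:\Set[\T']\hookrightarrow\Set[\T]\bigr)
\]
is a bijection from the syntactic equivalence classes of quotients of
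$\T$, or equally from the closed quotients of $\T$, onto the subtoposes
of $\Set[\T]$. Its inverse sends an inclusion $i$ to $\Th(i^*U_\T)$.
Moreover, $\T_1\leq\T_2$ if and only if the subtopos $\Set[\T_2]$ is
contained in $\Set[\T_1]$.
\end{theorem}

\begin{proof}
Syntactically equivalent theories have the same syntactic site and the
same universal model. So the map is well defined, by Lemma
\ref{inclusion}.

\emph{Injectivity and order.} Let $\T'$ be a quotient of $\T$, and let
$f:\F\to\Set[\T]$ and $g:\F\to\Set[\T']$ be geometric morphisms. By (a)
for $\T$, we have $f\cong p_{\T'}g$ if and only if
$f^*U_\T\cong g^*U_{\T'}$. Hence, by (a) for $\T'$,
\begin{equation}\label{factor}
f\text{ factors through }p_{\T'}\iff f^*U_\T\text{ is a $\T'$-model.}
\end{equation}
In particular $p_{\T_2}$ factors through $p_{\T_1}$ if and only if
$U_{\T_2}$ is a $\T_1$-model, which by (c) and soundness means
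$\T_1\leq\T_2$. This proves the last assertion, and with it injectivity.

\emph{Surjectivity.} Let $i:\F\to\Set[\T]$ be an inclusion. Put
$M=i^*U_\T$ and $\T'=\Th(M)$, which is a closed quotient of $\T$ by
soundness. Let $g:\F\to\Set[\T']$ classify $M$ as a $\T'$-model, so that
$i\cong p_{\T'}g$. We show that $g$ is an equivalence.

The direct images of $i$ and of $p_{\T'}$ are full and faithful, hence so
is $g_*$. Thus the counit of $g^*\dashv g_*$ is invertible. By a triangle
identity, $g^*$ then inverts each component $\eta_X$ of the unit. But
$g^*$ is faithful, by Lemma \ref{faithful} applied to $\T'$. So $\eta_X$
is both monic and epic, and therefore invertible, since it is an arrow in
a topos. Hence $g$ is an equivalence, and $i$ and $p_{\T'}$ define the
same subtopos.
\end{proof}

\begin{remark}
Under the equivalences (a), composition with $p_{\T'}$ is the inclusion
of the $\T'$-models among the $\T$-models, naturally in $\F$. This is the
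property which characterizes the correspondence in
\cite[Remark 3.7]{LT}, so the two bijections coincide; see also
Corollary \ref{topology}.
\end{remark}

Let us compare this argument with the earlier ones. The first proof in
\cite{LT} also takes (a)--(c) as given, for $\T$ and for its quotients,
and we count the use of Diaconescu's theorem in establishing (a) as part
of this common background. In addition, that proof uses the
classification of subtoposes by topologies, a computation of pullbacks in
$\C_\T$, a lemma on flat functors and generated topologies, a reduction
to sieves generated by a single monomorphism, and a $2$-dimensional
Yoneda argument for independence of the choice of axioms. The second
proof \cite[section 4]{LT} goes through the inference rules of geometric
logic one at a time. The theorem is treated again in
\cite[section 3.2]{TST}. The proof of Caramello and Lafforgue \cite{CL}
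likewise passes through topologies on $\C_\T$. Wrigley's proof
\cite[section 7]{Wr} is an application of his description of embeddings
of internal locales by internal nuclei, and so it depends on that theory
and on a presentation of $\Set[\T]$ by an internal locale. None of these
further ingredients is needed above. As Wrigley points out, a form of the
correspondence already appears in \cite[Example B4.2.8(i)]{El}, for the
more abstract notion of geometric theory used in that section.

The individual ideas in our proof have precedents. That restriction along
a localization is full and faithful is an observation of Gabriel and
Zisman \cite[Chapter I]{GZ}. To view adding axioms as inverting arrows,
and to factor a model as a quotient followed by a conservative functor,
is familiar from the categorical logic of pretoposes \cite{Ma}. General
criteria for a morphism of sites to induce an inclusion or a surjection
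are given in \cite{Den}. The definability of subobjects, which we
reproved in the course of Lemma \ref{faithful}, is well known; see
\cite[Theorem 6.1.3]{TST}. The statement of Lemma \ref{faithful} is
\cite[Corollary D3.2.6]{El} for one-sorted signatures. In general it is
\cite[Remark 9.2]{LT}, where it is deduced from the duality theorem by
way of the factorization through $\Set[\Th(M)]$. Our contribution is to
reverse this order: the two lemmas have direct proofs of a few lines, and
the duality theorem is a formal consequence of them.

\section{Some applications}\label{applications}

\subsection{The topology associated to a quotient}

Although we had no need of a topology presenting $\Set[\T']$ on $\C_\T$,
it is easy to recover one. Here, and only here, we use the following
standard fact \cite[III.7, V.4, VII.4]{MM}. The subtoposes of
$\Sh(\C_\T,J_\T)$ are in order-reversing bijection with the topologies
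on $\C_\T$ containing $J_\T$, and the topology of an inclusion $i$
consists of the sieves which $i^*y_\T$ sends to epimorphic families. For
a sequent $\sigma=(\phi\vdash_{\vec x}\psi)$, let $S_\sigma$ be the sieve
generated by the canonical monomorphism
$\{\vec x.\phi\wedge\psi\}\rightarrowtail\{\vec x.\phi\}$.

\begin{corollary}[cf.\ {\cite[section 4]{LT}}]\label{topology}
Let $\T'$ be a quotient of $\T$, and let $K$ be the topology on $\C_\T$
corresponding to $p_{\T'}$. Then:
\begin{itemize}
\item[(i)] the sieve generated by a set of arrows
$[\theta_k]:\{\vec z_k.\chi_k\}\to\{\vec x.\phi\}$ is $K$-covering if and
only if $\T'$ proves
$\phi\vdash_{\vec x}\bigvee_k(\exists\vec z_k)\theta_k$;
\item[(ii)] $\T'$ proves a sequent $\sigma$ if and only if $S_\sigma$ is
$K$-covering;
\item[(iii)] $K$ is the least topology which contains $J_\T$ and the
sieves $S_\sigma$ for the axioms $\sigma$ of $\T'$.
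\end{itemize}
\end{corollary}

\begin{proof}
The functor $p_{\T'}^*y_\T\cong y_{\T'}q$ is interpretation in $U_{\T'}$.
So it makes the family in (i) epimorphic exactly when the given sequent
holds in $U_{\T'}$, and (i) follows from (c). Part (ii) is a special case
of (i), and it shows that $K$ contains the sieves in (iii). Let $L$ be
any topology containing $J_\T$ and those sieves. By Theorem \ref{main},
$L$ corresponds to a quotient $\T''$. By (ii) applied to $\T''$ we have
$\T'\leq\T''$, and so $K\subseteq L$ by (i).
\end{proof}

Part (iii) is the definition of the topology $J^{\T}_{\T'}$ in \cite{LT}.
Parts (i) and (ii) are the two equivalences which are obtained there,
after Theorem 4.1, by induction on derivations.

\subsection{The surjection-inclusion factorization}

Recall that a geometric morphism is a \emph{surjection} if its inverse
image is faithful.

\begin{corollary}[cf.\ {\cite[Theorem 9.1]{LT}}]
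If $f:\F\to\Set[\T]$ classifies the $\T$-model $M$, then $f$ factors as a
surjection $\F\to\Set[\Th(M)]$ followed by the inclusion $p_{\Th(M)}$.
\end{corollary}

\begin{proof}
As in the proof of (\ref{factor}), we have $f\cong p_{\Th(M)}\,g$, where
$g$ classifies $M$ as a model of $\Th(M)$. The morphism $g$ is a
surjection by Lemma \ref{faithful}, and $p_{\Th(M)}$ is an inclusion by
Lemma \ref{inclusion}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{LT} O.~Caramello, \emph{Lattices of theories},
arXiv:0905.0299 (2009).

\bibitem{TST} O.~Caramello, \emph{Theories, Sites, Toposes},
Oxford University Press, 2018.

\bibitem{Den} O.~Caramello, \emph{Denseness conditions, morphisms and
equivalences of toposes}, arXiv:1906.08737 (2019).

\bibitem{CL} O.~Caramello and L.~Lafforgue, \emph{Engendrement de
topologies de Grothendieck, d\'emontrabilit\'e et op\'erations sur les
sous-topos}, arXiv:2508.21134 (2025).

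\bibitem{GZ} P.~Gabriel and M.~Zisman, \emph{Calculus of Fractions and
Homotopy Theory}, Springer, 1967.

\bibitem{El} P.~T.~Johnstone, \emph{Sketches of an Elephant: A Topos
Theory Compendium}, vols.~1 and 2, Oxford University Press, 2002.

\bibitem{MM} S.~Mac~Lane and I.~Moerdijk, \emph{Sheaves in Geometry and
Logic}, Springer, 1992.

\bibitem{Ma} M.~Makkai, \emph{Ultraproducts and categorical logic}, in
Methods in Mathematical Logic, Lecture Notes in Mathematics 1130,
Springer, 1985.

\bibitem{Wr} J.~L.~Wrigley, \emph{Some properties of internal locale
morphisms externalised}, arXiv:2301.00961 (2023).

\end{thebibliography}

\end{document}
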